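\documentclass{amsart}
\usepackage{mathtools,enumerate,hyperref,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Dendric beta-expansions: a short proof]{A short proof of the transcendence of dendric beta-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Seo and Steiner on the transcendence of numbers whose digits, in an algebraic base, come from a dendric $\cS$-adic shift. It uses the subspace theorem once and needs neither Rauzy fractals nor unimodularity. It also applies to every Arnoux--Rauzy word.
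\end{abstract}

\maketitle

\section{Introduction and main result}
The digits of an algebraic irrational number are expected to be hard to generate.
Following a problem of Hartmanis and Stearns~\cite{HS65}, Cobham~\cite{Cob68} conjectured that, in an integer base, no finite automaton produces them.
Adamczewski, Bugeaud, and Luca~\cite{ABL04} deduced this from the $\mathfrak{p}$-adic subspace theorem.
Sturmian words had been excluded earlier by Ferenczi and Mauduit~\cite{FM97}.

The same problem can be posed for the numbers
\[
(w)_\beta := \sum_{i\ge0} w_i\,\beta^{-i},
\]
where $\beta$ is algebraic, $|\beta|>1$, and $w=w_0w_1\cdots$ is a word over a finite set of algebraic digits.
The criterion of Adamczewski and Bugeaud~\cite{AB07} then asks for repetitions in~$w$ whose required length depends on~$\beta$.
Results valid in every base were obtained for automatic words by Adamczewski and Faverjon~\cite{AF17}, using Mahler's method, and for Sturmian words by Luca, Ouaknine, and Worrell~\cite{LOW23}.
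Kebis et al.~\cite{KLOSW24,KLOSW} isolated the class of echoing words, which agree with suitable shifts of themselves outside a few short intervals; see also Nguyen~\cite{Ngu26}.
Seo and Steiner~\cite{SS26} used Rauzy fractals to show that many $\cS$-adic words are echoing, and obtained transcendence in the dendric case.
In this way they settled many cases of the following question.

\begin{question}[{\cite[Question~1.1]{SS26}}] \label{q:AR}
Does every Arnoux--Rauzy word give a transcendental number in every algebraic base of modulus greater than~$1$?
\end{question}

Our purpose is to give a simpler proof of their main theorem, in the following form.
The terminology is recalled in Section~\ref{sec:def}.

\begin{theorem} \label{thm:main}
Let $\cA\subset\overline{\QQ}$ be a finite alphabet with at least two letters, and let $\bsigma$ be a primitive and recurrent sequence of substitutions over~$\cA$.
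Let $w\in X_{\bsigma}$ and $\beta\in\overline{\QQ}$ with $|\beta|>1$.
If $(w)_\beta$ is algebraic, then it belongs to $\QQ(\beta,\cA)$.
If $X_{\bsigma}$ is dendric, then $(w)_\beta$ is transcendental.
\end{theorem}

In \cite[Theorem~1.3]{SS26}, the same conclusions are reached under the further assumptions that the substitutions are unimodular and that the Rauzy fractals are compact and form a tiling.
We need neither assumption.
A few more lines give a positive answer to Question~\ref{q:AR} (Corollary~\ref{cor:AR}).
Apart from basic facts on number fields, the only result quoted in the proof of Theorem~\ref{thm:main} is the subspace theorem.

The simplification comes from never comparing $w$ with its shifts.
At suitable scales~$L$, the word $w$ is built from boundedly many different blocks of length about~$L$.
Cutting the series after $D$ blocks leaves an error of order~$|\beta|^{-DL}$.
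We apply the subspace theorem to many multiples of this one error by powers of~$\beta$.
Each multiple gains a factor $|\beta|^{-DL}$, whereas each variable loses only a factor $\kappa^L$, with $\kappa$ independent of~$D$.
There are boundedly many variables per multiple, so the gain prevails for large~$D$.
It follows that an algebraic value $(w)_\beta$ is the sum of the series at \emph{every} place where $\beta$ is large.
Both parts of Theorem~\ref{thm:main} are quick consequences of this fact.

Several ingredients have earlier sources.
Multiplying one approximation by many monomials is a device of Corvaja and Zannier; see \cite{CZ02,BCZ03,CZ05}.
The accompanying dimension count is modelled on the treatment of moving targets by Steinmetz~\cite{Ste86} and Vojta~\cite{Voj96}.
Bounding the tails of an expansion at all places is familiar from Schmidt's work on Pisot bases~\cite{Sch80}.
From \cite{SS26} we take the use of recurrence to find the same configuration at infinitely many scales, and the idea of extending the evaluation of words to the free group in order to exploit return words.
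The affine action in Section~\ref{sec:dendric} is a reformulation of the construction behind their Lemma~5.1.

Section~\ref{sec:def} contains the definitions and examples.
There we introduce anchored words and split Theorem~\ref{thm:main} into a combinatorial statement (Theorem~\ref{thm:S-adic}) and an arithmetic one (Theorem~\ref{thm:anchored}).
The Diophantine work is done in Section~\ref{sec:dioph}.
Section~\ref{sec:S-adic} proves the combinatorial statement, and Section~\ref{sec:dendric} completes the arithmetic one by treating dendric shifts.

\section{Definitions and examples} \label{sec:def}
\subsection{$\cS$-adic shifts}
Throughout, $\cA\subset\overline{\QQ}\subset\CC$ is a finite alphabet with $|\cA|\ge2$, and $\beta\in\overline{\QQ}$ satisfies $|\beta|>1$.
For $w=w_0w_1\cdots\in\cA^{\NN}$, we write $w_{[i,j)}=w_i\cdots w_{j-1}$ and $T^iw=w_iw_{i+1}\cdots$.
The notation $(v)_\beta=\sum_{i<|v|}v_i\beta^{-i}$ is used for finite words $v=v_0\cdots v_{|v|-1}$ as well.

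A \emph{substitution} is an endomorphism of the free monoid $\cA^*$ that sends letters to non-empty words.
Given a sequence $\bsigma=(\sigma_n)_{n\in\NN}$ of substitutions, put $\sigma_{[m,n)}=\sigma_m\circ\cdots\circ\sigma_{n-1}$.
The \emph{$\cS$-adic shift} $X_{\bsigma}$ consists of the infinite words each of whose factors occurs in some $\sigma_{[0,n)}(a)$ with $n\in\NN$, $a\in\cA$.
We call $\bsigma$ \emph{primitive} if every $m$ admits an $n>m$ such that each word $\sigma_{[m,n)}(a)$ contains all letters.
In that case $|\sigma_{[0,n)}(a)|\to\infty$ for all $a\in\cA$.
We call $\bsigma$ \emph{recurrent} if each of its prefixes occurs in it a second time, and hence infinitely often.

These conventions exclude no case of \cite[Theorem~1.3]{SS26}.
A unimodular substitution erases no letter, and over a one-letter alphabet it is the identity, which makes $X_{\bsigma}$ empty.

\subsection{Dendric shifts}
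Let $X\subset\cA^{\NN}$ be a minimal shift, so that all elements of $X$ have the same factors, and let $u$ be one of these factors.
A \emph{return word} of $u$ is a non-empty word $v$ such that $vu$ is a factor in which $u$ occurs exactly twice, as a prefix and as a suffix.
As in \cite{SS26}, the minimal shift $X$ is \emph{dendric} if, for every factor~$u$, the return words of $u$ form a basis of the free group $F_{\cA}$.
We shall only use that they generate~$F_{\cA}$.

\subsection{Examples}
\subsubsection{Arnoux--Rauzy shifts}
For $a\in\cA$, let $\alpha_a$ be the substitution that fixes $a$ and maps every other letter $a'$ to~$aa'$.
If each letter appears infinitely often in $(a_n)_{n\in\NN}$, then $\bsigma=(\alpha_{a_n})_{n\in\NN}$ is primitive, and $X_{\bsigma}$ is called an \emph{Arnoux--Rauzy shift}.
Such shifts are dendric~\cite{BDD15}.
Theorems~\ref{thm:S-adic} and~\ref{thm:anchored} below therefore give the following result, in which $\bsigma$ need not be recurrent.

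\begin{corollary} \label{cor:AR}
The number $(w)_\beta$ is transcendental for every word $w$ in an Arnoux--Rauzy shift over~$\cA$.
\end{corollary}

\subsubsection{Cassaigne--Selmer shifts and primitive substitutions}
Cassaigne--Selmer shifts are dendric and have primitive directive sequences~\cite{CLL17}.
Theorem~\ref{thm:main} thus gives transcendence for all of them whose directive sequence is recurrent.
For a constant sequence~$\bsigma$, it shows that $(w)_\beta$ is transcendental or in $\QQ(\beta,\cA)$ whenever $w$ is a fixed point of a primitive substitution.
In \cite{KLOSW}, this is derived for irreducible Pisot substitutions from the Pisot conjecture.

\subsection{Anchored words}
The following property takes the place of both echoing and strong echoing.

\begin{definition}[Anchored word] \label{def:anchored}
A word $w\in\cA^{\NN}$ is \emph{anchored} if there is an integer $C\ge1$ such that, for arbitrarily long words~$u$, one can write $w=b_0b_1b_2\cdots$ with finite words $b_i$ satisfying:
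\begin{enumerate}[\upshape (i)]
\item there are at most $C$ different words among the $b_i$;
\item $|b_i|\le C\,|u|$ for all $i\ge0$;
\item $u$ is a factor of $b_i$ for all $i\ge1$.
\end{enumerate}
We call $u$ an \emph{anchor} and the $b_i$ its \emph{blocks}.
\end{definition}

Theorem~\ref{thm:main} is obtained by combining the next two statements.

\begin{theorem} \label{thm:S-adic}
If $\bsigma$ is primitive and recurrent, or if $X_{\bsigma}$ is an Arnoux--Rauzy shift, then every $w\in X_{\bsigma}$ is anchored.
\end{theorem}

\begin{theorem} \label{thm:anchored}
Let $w\in\cA^{\NN}$ be anchored.
If $(w)_\beta$ is algebraic, then it belongs to $\QQ(\beta,\cA)$.
If $w$ lies in a dendric shift over~$\cA$, then $(w)_\beta$ is transcendental.
\end{theorem}

\section{Algebraic values of anchored words} \label{sec:dioph}
\subsection{The $\mathfrak{p}$-adic subspace theorem}
Let $K$ be a number field.
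For a place $\nu$ of $K$ above $p\le\infty$, let $|\cdot|_\nu$ be the absolute value extending $|\cdot|_p$, raised to the power $[K_\nu:\QQ_p]/[K:\QQ]$.
With this normalization, the triangle inequality holds, and so does the product formula $\prod_\nu|x|_\nu=1$ for $x\in K^\times$.
The height of $\bx\in K^M\setminus\{0\}$ is $H(\bx)=\prod_\nu\max_j|x_j|_\nu$.
For a finite set $S$ of places containing the Archimedean ones, let $\cO_S=\{x\in K: |x|_\nu\le1 \text{ for all }\nu\notin S\}$.
We use the theorem of Schmidt and Schlickewei in its standard form; see \cite[Section~7.2]{BG06}.

\begin{proposition}[Subspace theorem] \label{prop:subspace}
Let $M\ge2$ and $\varepsilon>0$.
For each $\nu\in S$, let $\Lambda_{\nu,1},\dots,\Lambda_{\nu,M}$ be linearly independent linear forms in $M$ variables over~$K$.
Then finitely many proper subspaces of $K^M$ contain all non-zero $\bx\in\cO_S^M$ with
\begin{equation} \label{e:subspace}
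\prod_{\nu\in S}\prod_{j=1}^M|\Lambda_{\nu,j}(\bx)|_\nu\le H(\bx)^{-\varepsilon}.
\end{equation}
\end{proposition}

\subsection{Dichotomy for anchored words}
For the rest of this section, $w$ is anchored with constant~$C$, and $\xi=(w)_\beta$ is algebraic.
Fix a finite Galois extension $K\subset\CC$ of $\QQ(\beta,\cA)$ containing~$\xi$.
Choose $S$ so that $\cO_S$ contains $\xi$, $\beta$, $\beta^{-1}$, and~$\cA$; then $\prod_{\nu\in S}|\beta|_\nu=1$.

Call a place $\nu$ \emph{expanding} if $|\beta|_\nu>1$.
Such a place lies in~$S$, and the series $\sum_i w_i\beta^{-i}$ converges in~$K_\nu$.
One example is the place $\nu_0$ given by the inclusion $K\subset\CC$.
There the remainders
\[
R_n:=\xi-(w_{[0,n)})_\beta\in\cO_S
\]
satisfy $|R_n|_{\nu_0}\ll|\beta|_{\nu_0}^{-n}$.

\begin{proposition} \label{prop:places}
At every expanding place~$\nu$, we have $|R_n|_\nu\to0$.
\end{proposition}

\begin{proof}
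Suppose that this fails at an expanding place~$\nu_1$.
Since the series converges in $K_{\nu_1}$, the numbers $|R_n|_{\nu_1}$ then have a positive limit.

Take anchors $u^{(k)}$, $k\in\NN$, whose lengths tend to infinity.
We regard every quantity attached to $u^{(k)}$ and its blocks as a sequence indexed by~$k$, and we omit the index.
Estimates are meant for large~$k$, with implied constants independent of~$k$.
Put $L=|u|$, and list the different blocks as $B_1,\dots,B_C$, repeating some if necessary.
Set $\ell_s=|B_s|$ and $\tau_s=(B_s)_\beta$ for $1\le s\le C$, and $\tau_0=1$.
All $\tau_s$ have their terms in~$\cO_S$.
As $\nu_1$ is expanding and $\ell_s\le CL$, there is a constant $\kappa>1$ such that
\begin{equation} \label{e:tau}
|\tau_s|_{\nu_1}\ll1 \qquad\text{and}\qquad |\tau_s|_\nu\le\kappa^L \quad(\nu\in S,\ 0\le s\le C).
\end{equation}
Put $c=2^C(C+1)$, and fix an integer $D\ge1$ with
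\begin{equation} \label{e:D}
|\beta|_{\nu_0}^{D}\ge2\,\kappa^{c|S|}.
\end{equation}
Let $E=R_{|b_0\cdots b_D|}$.
Since $|b_0\cdots b_D|\ge DL$, we have
\begin{equation} \label{e:E}
E=\xi-\sum_{i=0}^D\beta^{-|b_0\cdots b_{i-1}|}\,(b_i)_\beta,\qquad
|E|_{\nu_0}\ll|\beta|_{\nu_0}^{-DL},\qquad |E|_{\nu_1}\gg1.
\end{equation}

\smallskip\noindent\emph{Step 1: Two spaces of comparable dimension.}
Let $\Gamma_m$ be the finite set of sequences $m_1\ell_1+\dots+m_C\ell_C$ with constant integers $0\le m_s\le m$.
Consider the following $K$-vector spaces of sequences:
\[
U=\operatorname{span}\{\beta^{-e}: e\in\Gamma_D\},\qquad
V=\operatorname{span}\{\beta^{-e}\tau_s: e\in\Gamma_{2D},\ 0\le s\le C\}.
\]
Passing to a subsequence of the indices~$k$, we may assume that:
\begin{enumerate}[\upshape (a)]
\item no term of $E$ is zero, and each of $b_0,\dots,b_D$ equals some $B_s$ with $s$ independent of~$k$;
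\item the difference of any two elements of $\Gamma_{2D}$ is constant or tends to $\pm\infty$;
\item an element of $V$ with infinitely many zero terms is the zero sequence.
\end{enumerate}
For (c), first arrange (a) and~(b), and then take a subsequence on which $\dim V$ is smallest.
If a non-zero element had infinitely many zero terms, restricting to their indices would lower the dimension further.

Let $r=\dim U$ and $M=\dim V$.
By (a) and~\eqref{e:E}, the sequence $E$ is a linear combination of the $\beta^{-e}\tau_s$ with $e\in\Gamma_D$, and $EU$ is an $r$-dimensional subspace of~$V$.
As $\Gamma_{2D}$ is a union of $2^C$ translates of~$\Gamma_D$, the space $V$ is a sum of $c$ subspaces of the form $\beta^{-e}\tau_sU$.
Hence
\begin{equation} \label{e:dim}
M\le c\,r.
\end{equation}
Also $M\ge2$, because $V$ contains $1$ and the non-constant sequence $\beta^{-|b_1|}$.

\smallskip\noindent\emph{Step 2: From $\nu_1$ to $\nu_0$.}
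We claim that, for non-zero $y\in EU$ and $e\in\Gamma_{2D}$,
\begin{equation} \label{e:transfer}
|y|_{\nu_1}\ll|\beta|_{\nu_1}^{-e}\quad\text{implies}\quad |y|_{\nu_0}\ll|\beta|_{\nu_0}^{-e-DL}.
\end{equation}
Write $y=Ef$ with $f\in U$, and merge the terms of $f$ whose exponents differ by a constant.
By~(b), one of the remaining non-zero terms, say $\lambda\beta^{-e'}$ with $\lambda\in K^\times$, is such that all other exponents exceed $e'$ by amounts tending to infinity.
Thus $|f|_\nu\asymp|\beta|_\nu^{-e'}$ at both places $\nu_0$ and~$\nu_1$.
Since $|E|_{\nu_1}\gg1$, the hypothesis of \eqref{e:transfer} forces $e'\ge e-O(1)$.
The conclusion now follows from the bound on $|E|_{\nu_0}$ in~\eqref{e:E}.

\smallskip\noindent\emph{Step 3: The linear forms.}
Choose a basis $x_j=\beta^{-e_j}\tau_{s_j}$, $1\le j\le M$, of $V$ among its generators.
By~(b), we can order it so that $e_1\le\dots\le e_M$ for large~$k$.
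Gaussian elimination gives a set $J\subset\{1,\dots,M\}$ of $r$ indices and elements
\[
y_j=x_j+\sum_{i>j}\lambda_{j,i}\,x_i\in EU\qquad(j\in J,\ \lambda_{j,i}\in K).
\]
For $j\in J$, let $\Lambda_{\nu_0,j}=X_j+\sum_{i>j}\lambda_{j,i}X_i$.
For all other pairs $(\nu,j)$ with $\nu\in S$, let $\Lambda_{\nu,j}=X_j$.
At each place these forms are triangular, hence independent.
We evaluate them at $\bx=(x_1,\dots,x_M)$, whose terms lie in $\cO_S^M$ and are non-zero because $1\in V$.

By \eqref{e:tau} and the ordering of the basis, $|y_j|_{\nu_1}\ll|\beta|_{\nu_1}^{-e_j}$.
So \eqref{e:transfer} and~\eqref{e:tau} give
\[
|y_j|_{\nu_0}\ll|\beta|_{\nu_0}^{-e_j-DL}\quad(j\in J),\qquad
|x_j|_\nu\le\kappa^L\,|\beta|_\nu^{-e_j}\quad(\nu\in S,\ 1\le j\le M).
\]
The factors $|\beta|_\nu^{-e_j}$ cancel in the product over~$S$.
Using \eqref{e:dim} and~\eqref{e:D}, we get
\[
\prod_{\nu\in S}\prod_{j=1}^M|\Lambda_{\nu,j}(\bx)|_\nu
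\ll\kappa^{M|S|L}\,|\beta|_{\nu_0}^{-rDL}
\le\big(\kappa^{c|S|}\,|\beta|_{\nu_0}^{-D}\big)^{rL}\le2^{-L}.
\]
Moreover $\log H(\bx)\ll L$, by \eqref{e:tau} and $0\le e_j\le2DC^2L$.
Hence \eqref{e:subspace} holds for some $\varepsilon>0$ and all large~$k$.
By Proposition~\ref{prop:subspace}, a non-trivial linear combination of $x_1,\dots,x_M$ has infinitely many zero terms.
By~(c) it is the zero sequence, which is impossible for a basis.
\end{proof}

This gives the first part of Theorem~\ref{thm:anchored}.

\begin{corollary} \label{cor:dichotomy}
We have $\xi\in\QQ(\beta,\cA)$.
\end{corollary}

\begin{proof}
Let $g\in\operatorname{Gal}(K/\QQ(\beta,\cA))$.
The embedding $g\colon K\to\CC$ defines an expanding place, since $g(\beta)=\beta$.
By Proposition~\ref{prop:places}, $g(R_n)=g(\xi)-(w_{[0,n)})_\beta$ tends to $0$ in~$\CC$.
Thus $g(\xi)=\xi$.
\end{proof}

\subsection{Tails at the occurrences of an anchor}
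Consider the tails
\[
t_i:=(T^iw)_\beta=\beta^iR_i\in\cO_S,\qquad\text{which satisfy}\quad t_{i+1}=\beta\,(t_i-w_i).
\]

\begin{lemma} \label{lem:tails}
If $u$ is a sufficiently long anchor, then $t_i$ has the same value at all positions $i$ where $u$ occurs in~$w$.
\end{lemma}

\begin{proof}
If $\nu$ is expanding, then $t_i=\sum_{j\ge0}w_{i+j}\beta^{-j}$ in $K_\nu$ by Proposition~\ref{prop:places}, so $|t_i|_\nu$ is bounded.
If $|\beta|_\nu\le1$, then $|t_{i+1}|_\nu\le|t_i|_\nu+|w_i|_\nu$.
Hence there is a constant $c_0$ such that
\begin{equation} \label{e:growth}
|t_j|_\nu\le|t_i|_\nu+c_0\,(j-i)\qquad(\nu\in S,\ 0\le i\le j).
\end{equation}
Let $L=|u|$, and let $i_1<i_2<\cdots$ be the positions where $u$ occurs.
By Definition~\ref{def:anchored}, we have $i_1\le2CL$ and $i_{m+1}-i_m\le2CL$ for all~$m$.

Suppose inductively that $t_{i_m}=t_{i_1}$, and put $\delta=t_{i_{m+1}}-t_{i_m}\in\cO_S$.
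The implied constants below depend neither on $u$ nor on~$m$.
Applying \eqref{e:growth} to $(0,i_1)$ and to $(i_m,i_{m+1})$ gives $|\delta|_\nu\ll L$ for all $\nu\in S$.
Since $T^{i_m}w$ and $T^{i_{m+1}}w$ both start with~$u$, we also have $|\delta|_{\nu_0}\ll|\beta|_{\nu_0}^{-L}$.
Therefore
\[
\prod_{\nu\in S}|\delta|_\nu\ll L^{|S|}\,|\beta|_{\nu_0}^{-L}.
\]
For large $L$ this product is less than~$1$, and the product formula forces $\delta=0$.
\end{proof}

\section{Anchoring of $\cS$-adic words} \label{sec:S-adic}

\begin{proof}[Proof of Theorem~\ref{thm:S-adic}]
Let $w\in X_{\bsigma}$ and $N\in\NN$.
Every long prefix of $w$ occurs in some $\sigma_{[0,m)}(a)$ with $m\ge N$, and thus in a concatenation of words from $\sigma_{[0,N)}(\cA)$.
By K\H{o}nig's lemma, $w=b_0b_1b_2\cdots$, where $b_1,b_2,\ldots\in\sigma_{[0,N)}(\cA)$ and $b_0$ is a suffix of a word in this set.
At most $|\cA|+1$ different blocks appear.
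It therefore suffices to find a constant $C$ and arbitrarily long words $u$ such that, for some~$N$, every word in $\sigma_{[0,N)}(\cA)$ contains $u$ and has length at most~$C|u|$.

Let $\bsigma$ be primitive and recurrent.
Choose $h$ so that, with $\rho=\sigma_{[0,h)}$, each word $\rho(a)$ contains all letters.
There are infinitely many $n$ with $\sigma_{[n,n+h)}=\rho$.
For such an~$n$, let $u$ be a longest word in $\sigma_{[0,n)}(\cA)$.
Then each word $\sigma_{[0,n+h)}(a)=\sigma_{[0,n)}(\rho(a))$ contains $u$ and has length at most $|\rho(a)|\,|u|$.
By primitivity, $|u|\to\infty$ as $n\to\infty$.

Now let $\bsigma=(\alpha_{a_n})_{n\in\NN}$ direct an Arnoux--Rauzy shift.
Given~$m$, choose a letter $a$ with $|\sigma_{[0,m)}(a)|$ maximal, and let $n\ge m$ be least with $a_n=a$.
For $m\le j<n$, passing from $\sigma_{[0,j)}$ to $\sigma_{[0,j+1)}$ leaves the image of $a_j\ne a$ unchanged and lengthens all other images by the same amount.
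Hence $u=\sigma_{[0,n)}(a)$ is a longest word in $\sigma_{[0,n)}(\cA)$.
Every word in $\sigma_{[0,n+1)}(\cA)$ starts with $u$ and has length at most~$2|u|$.
Again $|u|\to\infty$ as $m\to\infty$.
\end{proof}

\section{Transcendence of dendric anchored words} \label{sec:dendric}
Only the second part of Theorem~\ref{thm:anchored} remains.

\begin{proposition} \label{prop:dendric}
If an anchored word $w$ lies in a dendric shift over~$\cA$, then $(w)_\beta$ is transcendental.
\end{proposition}

\begin{proof}
Let the free group $F_{\cA}$ act on $\CC$, each letter $a$ acting by the affine bijection
\[
a\cdot z=a+z/\beta.
\]
The tails $t_i=(T^iw)_\beta$ then satisfy $t_i=w_{[i,j)}\cdot t_j$ for $i\le j$.

Suppose that $(w)_\beta$ is algebraic.
By Lemma~\ref{lem:tails}, there are a factor $u$ of $w$ and a number $t$ such that $t_i=t$ whenever $u$ occurs at position~$i$.
Let $v$ be a return word of~$u$.
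By minimality, $vu$ occurs in $w$ at some position~$i$.
Then $u$ occurs at $i$ and at $i+|v|$, so $v\cdot t=t$.
Since the return words generate~$F_{\cA}$, the whole group fixes~$t$.
In particular, every letter $a$ equals $(1-\beta^{-1})\,t$, which contradicts $|\cA|\ge2$.
\end{proof}

\end{document}
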